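\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\bh}{{\rm B}(\mathcal{H})}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{co}[theorem]{Corollary}
\newtheorem{pr}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{re}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Variance, analytic capacity and commutators]{Variance of nonnormal operators, analytic capacity and commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a,b$ be arbitrary bounded operators on a Hilbert space. We show that the variance of $b$ is at most that of $a$ at every unit vector if and only if there is a $1$-Lipschitz function $f$ on $\bc$ such that $|b-f(\lambda)|^2\leq|a-\lambda|^2$ for all $\lambda\in\bc$. Over all such pairs with a prescribed spectrum of $a$, the supremum of the distances from $b$ to the rational functions of $a$ is exactly the analytic capacity of that spectrum.

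The inequality $\|bx-xb\|\leq\kappa\|ax-xa\|$, required for all $x$, always implies a variance inequality. For a subnormal $a$ with arbitrary spectrum it holds precisely when $b$ is a Schur function of $a$, and we find the best $\kappa$. For general $a$ it does not imply an inclusion between the ranges of the two derivations.
\end{abstract}

\maketitle

\section{Introduction and notation}

A state $\omega$ on $\bh$ assigns to an operator $a$ the variance $D_\omega(a)=\omega(a^*a)-|\omega(a)|^2$. For the state given by a unit vector $\xi$ we write $D_\xi(a)$. Magajna \cite[2.3]{M} showed that the numbers $D_\xi(a)$ determine $a$ up to a translation, a rotation and, for normal $a$, an adjoint. He also proved \cite[3.5]{M} that for a \emph{normal} $a$ the condition
\begin{equation}\label{var}
D_\xi(b)\leq D_\xi(a)\quad(\xi\in\h,\ \|\xi\|=1)
\end{equation}
means that $b=f(a)$ for a $1$-Lipschitz function $f$. The selfadjoint case was later treated also by Geh\'er and Miheisi \cite{GM}. For a nonnormal $a$ it is shown in \cite{M} that (\ref{var}) gives rise to a Lipschitz function on the approximate point spectrum $\sigma_{\rm ap}(a)$, and the case of $2\times2$ matrices is solved.

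We will characterize (\ref{var}) with no assumption on $a$ or $b$ (Theorem \ref{main}). Both theorems of Magajna follow, the first one in a stable form (Corollary \ref{stable}). We will then determine how much of the conclusion $b=f(a)$ survives without normality. The distance from $b$ to the rational functions of $a$ is at most the analytic capacity of $\sigma(a)$, and this bound is optimal for every spectrum (Theorem \ref{cap}). In particular, $b$ is a norm limit of polynomials in $a$ whenever $a$ is compact, quasinilpotent or algebraic.

Next we turn to the derivations $d_a(x)=[a,x]=ax-xa$ and the conditions
\begin{gather}
\|[b,x]\|\leq\kappa\|[a,x]\|\quad(x\in\bh),\label{com}\\
d_b(\bh)\subseteq d_a(\bh),\label{ran}
\end{gather}
where $\kappa>0$. For normal $a$, Johnson and Williams \cite{JW} proved that (\ref{ran}) is equivalent to the validity of (\ref{com}) for some $\kappa$, and also to $b$ being a Schur function of $a$. For subnormal $a$, Magajna obtained (\ref{com}) and (\ref{ran}) with $b=f(a)$ under an extra smoothness assumption on $f$, or when $\sigma(a)$ is a closed Jordan domain of class $C^3$ \cite[7.9, 7.10]{M}. For the disc there are sharp results valid for all contractions; see \cite{KS} and \cite[Section 3.9]{AP}. It was left open in \cite[Sections 6 and 7]{M} whether all Schur functions work for all subnormal operators, and whether (\ref{com}), even if assumed for all multiples $a^{(n)},b^{(n)}$, forces $b$ to be a function of $a$ or to be subnormal.

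We will show that (\ref{com}) implies a variance inequality for arbitrary operators (Theorem \ref{link}). With this we answer the above questions affirmatively, with the best constant (Theorem \ref{sub}). The last section shows that this is where the Johnson--Williams theorem stops. In general (\ref{com}) does not imply (\ref{ran}), which settles another question raised in \cite[Section 1]{M}. For subnormal operators (\ref{ran}) does not imply (\ref{com}), and for hyponormal operators the estimate for Schur functions fails.

The weaker question in \cite{M}, whether (\ref{com}) places $d_b(\bh)$ in the \emph{norm closure} of $d_a(\bh)$, is not settled here in general. We obtain a positive answer when $a$ is subnormal or $\sigma(a)$ has zero analytic capacity.

Throughout, $|c|^2=c^*c$, $(\xi\otimes\eta^*)\zeta=\inner{\zeta}{\eta}\xi$, $(a)'$ is the commutant of $a$, and $m$ is planar Lebesgue measure. For a compact $K\subseteq\bc$, $R(K)$ is the uniform closure of the rational functions with poles off $K$. Similarly, $R(a)$ is the norm closure of the rational functions of $a$ with poles off $\sigma(a)$. We will use three known facts.
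\begin{itemize}
\item (Douglas \cite{D}) If $\|c^*\eta\|\leq C\|e^*\eta\|$ for all $\eta$, then $\ran c\subseteq\ran e$.
\item (Putnam \cite{Pu}) If $n$ is normal, then $\bigcap_{\lambda\in\bc}\ran(n-\lambda)=\{0\}$.
\item (\cite{JW}, \cite[5.2]{M}) The inclusion (\ref{ran}) holds if and only if there is a constant $C$ with $\|[b,t]\|_1\leq C\|[a,t]\|_1$ for all trace class $t$.
\end{itemize}

\section{The variance inequality for arbitrary operators}

We will repeatedly use the identity
\begin{equation}\label{steiner}
\omega(|a-\lambda|^2)=D_\omega(a)+|\omega(a)-\lambda|^2\quad(\lambda\in\bc).
\end{equation}
The first lemma rests on a rank reduction familiar from semidefinite programming \cite{Pat}.

\begin{lemma}\label{pure}
For all $a,b\in\bh$, the infimum of $D_\omega(a)-D_\omega(b)$ over all states equals its infimum over vector states.
\end{lemma}

\begin{proof}
Convex combinations of vector states are weak* dense in the state space. So it suffices to consider $\omega=\tr(\rho\,\cdot)$, where the density operator $\rho$ is supported on a finite dimensional subspace $L$. Put $\lambda=\omega(a)$, $\mu=\omega(b)$ and $h=|a-\lambda|^2-|b-\mu|^2$.

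The density operators $\sigma$ on $L$ with $\tr(\sigma b)=\mu$ form a compact convex set containing $\rho$. Its extreme points have rank one. Indeed, if $\sigma$ has rank at least $2$, the selfadjoint operators on $\ran\sigma$ form a real space of dimension at least $4$. This space contains $\tau\ne0$ with $\tr\tau=\tr(\tau b)=0$, and $\sigma\pm\varepsilon\tau$ lie in the set for small $\varepsilon$.

Minimizing $\tr(\sigma h)$ over this set, we find a unit vector $\xi$ with $\inner{b\xi}{\xi}=\mu$ and $\inner{h\xi}{\xi}\leq\omega(h)$. By (\ref{steiner}),
$$D_\xi(a)-D_\xi(b)\leq\inner{h\xi}{\xi}\leq\omega(h)=D_\omega(a)-D_\omega(b).\qedhere$$
\end{proof}

\begin{theorem}\label{main}
For $a,b\in\bh$ the following are equivalent.

(i) $D_\xi(b)\leq D_\xi(a)$ for all unit vectors $\xi$.

(ii) $D_\omega(b)\leq D_\omega(a)$ for all states $\omega$.

(iii) There is a function $f:\bc\to\bc$ with Lipschitz constant at most $1$ such that
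\begin{equation}\label{symbol}
\|(b-f(\lambda))\xi\|\leq\|(a-\lambda)\xi\|\quad(\lambda\in\bc,\ \xi\in\h).
\end{equation}
\end{theorem}

\begin{proof}
Lemma \ref{pure} shows that (i) implies (ii). Taking $\lambda=\inner{a\xi}{\xi}$ in (\ref{symbol}) shows that (iii) implies (i).

Assume (ii). We adapt the classical proof of Kirszbraun's extension theorem. By Zorn's lemma there is a maximal $1$-Lipschitz function $f$, defined on a subset $E$ of $\bc$, which satisfies (\ref{symbol}) for $\lambda\in E$. Suppose that $\lambda_0\notin E$. To extend $f$ to $\lambda_0$, and so reach a contradiction, we need a point $\mu$ at which all the functions
$$\mu\mapsto\omega(|b-\mu|^2-|a-\lambda_0|^2),\qquad \mu\mapsto|f(\lambda)-\mu|^2-|\lambda-\lambda_0|^2$$
are nonpositive, where $\omega$ runs over the states and $\lambda$ over $E$.

Each of these functions is $|\mu|^2$ plus a real affine function. By compactness it is therefore enough to treat finitely many of them, say $q_1,\dots,q_r$. Let $\mu_0$ minimize $\max_iq_i$. Then $0$ is a convex combination of the gradients at $\mu_0$ of those $q_i$ which attain the maximum there. The same convex combination $q$ of these functions satisfies $\min q=q(\mu_0)=\max_iq_i(\mu_0)$.

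Collecting the terms that come from states, we can write
$$q(\mu)=\Omega(|B-\mu|^2)-\Omega(|A-\lambda_0|^2).$$
Here $A=(a,\lambda_1,\dots,\lambda_k)$ and $B=(b,f(\lambda_1),\dots,f(\lambda_k))$ are elements of $\bh\oplus\bc^k$ with $\lambda_j\in E$, and $\Omega$ is a state of the form $\Omega(x,z_1,\dots,z_k)=t\omega(x)+\sum_jt_jz_j$. By (\ref{steiner}), $\min q\leq D_\Omega(B)-D_\Omega(A)$. Since $t+\sum_jt_j=1$, expanding gives
$$D_\Omega(A)=t^2D_\omega(a)+t\sum_jt_j\,\omega(|a-\lambda_j|^2)+\sum_{i<j}t_it_j|\lambda_i-\lambda_j|^2.$$
By (ii) and the properties of $f$, each term dominates the corresponding term of $D_\Omega(B)$. Hence $\max_iq_i(\mu_0)\leq0$, as required.
\end{proof}

\begin{re}
If $a$ is normal, then $f(a)$ also satisfies (\ref{symbol}) in place of $b$. So $c=b-f(a)$ satisfies $\|c\xi\|\leq2\|(a-\lambda)\xi\|$ for all $\lambda$ and $\xi$, and the theorems of Douglas and Putnam give $c=0$. This recovers \cite[3.5]{M}.

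The theorem applies to any unital C$^*$-algebra containing $a$ and $b$. The variance inequality for all states is equivalent to (iii) in a faithful representation. The inequality for all pure states is equivalent to (iii) in each irreducible representation.
\end{re}

\begin{co}\label{stable}
Let $\varepsilon\geq0$ and suppose that $|D_\xi(b)-D_\xi(a)|\leq\varepsilon^2$ for all unit vectors $\xi$. Then there are $\alpha,\beta\in\bc$ with $|\alpha|=1$ such that
$$\|b-\alpha a-\beta\|\leq60\varepsilon\quad\text{or}\quad\|b-\alpha a^*-\beta\|\leq60\varepsilon.$$
\end{co}

\begin{proof}
By Lemma \ref{pure} the hypothesis holds for all states. Since
$$|\omega(a)-\omega'(a)|^2=4D_{(\omega+\omega')/2}(a)-2D_\omega(a)-2D_{\omega'}(a),$$
the numbers $|\omega(a)-\omega'(a)|^2$ and $|\omega(b)-\omega'(b)|^2$ differ by at most $8\varepsilon^2$. Choose states for which $d=|\omega_1(a)-\omega_0(a)|$ is maximal. After translating and rotating $a$ and $b$, we have $\omega_0(a)=\omega_0(b)=0$, $\omega_1(a)=d$ and $\omega_1(b)=d'\geq0$. Write $\omega(a)=x+iy$ and $\omega(b)=x'+iy'$. If $d\leq4\varepsilon$, then $|\omega(b-a)|\leq9\varepsilon$ for all $\omega$.

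Let $d>4\varepsilon$. By polarization, the coordinates of any two states satisfy
$$|x_1x_2+y_1y_2-x_1'x_2'-y_1'y_2'|\leq12\varepsilon^2.$$
In particular $|xd-x'd'|\leq12\varepsilon^2$. Also $|d-d'|\leq8\varepsilon^2/d$, $|x|\leq d$ and $|x'|\leq2d$. Hence $|x-x'|\leq28\varepsilon^2/d\leq7\varepsilon$, and consequently $|y_1y_2-y_1'y_2'|\leq96\varepsilon^2$.

Put $h=\max|y|$. If $h\leq10\varepsilon$, then $|y-y'|\leq24\varepsilon$. Otherwise we repeat the preceding estimate with a state at which $|y|=h$. For one fixed choice of sign this gives $|y\pm y'|\leq288\varepsilon^2/h\leq29\varepsilon$ for all states.

In every case $b-a$ or $b-a^*$ has numerical radius at most $30\varepsilon$, hence norm at most $60\varepsilon$.
\end{proof}

The case $a=0$ shows that the order of $\varepsilon$ is optimal. For $\varepsilon=0$ we recover \cite[2.3]{M}, since $D_\xi(a^*)=D_\xi(a)$ for all $\xi$ means that $a$ is normal.

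\section{How far is $b$ from a function of $a$?}

The \emph{analytic capacity} $\gamma(K)$ of a compact set $K$ is the maximum of $|w'(\infty)|$ over holomorphic functions $w$ on $\bc\setminus K$ with $|w|\leq1$ and $w(\infty)=0$, where $w'(\infty)=\lim_{z\to\infty}zw(z)$. Sets of zero length have capacity zero, and sets of capacity zero have connected complement. We refer to \cite{G} for these facts.

\begin{theorem}\label{cap}
For every nonempty compact set $K\subseteq\bc$,
$$\sup\dist(b,R(a))=\gamma(K),$$
where the supremum is over all pairs of Hilbert space operators which satisfy (\ref{var}) and $\sigma(a)=K$.
\end{theorem}

\begin{proof}
Take such a pair, let $f$ be as in Theorem \ref{main}, and let $\rho$ be a functional of norm one on $\bh$ which annihilates $R(a)$. The function
$$w(\lambda)=\rho\big(b(\lambda-a)^{-1}\big)=\rho\big((b-f(\lambda))(\lambda-a)^{-1}\big)$$
is holomorphic off $K$ by the first expression. It is bounded by $1$ by the second expression and (\ref{symbol}). Since $w(\infty)=0$ and $w'(\infty)=\rho(b)$, we get $|\rho(b)|\leq\gamma(K)$. The Hahn--Banach theorem gives $\dist(b,R(a))\leq\gamma(K)$.

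For the reverse inequality we may assume that $\gamma(K)>0$. Let $L=\{\overline z:z\in K\}$, which has the same capacity, and let $w$ be an extremal function for $L$. Extend $w$ by $0$ on the interior of $L$, so that it is holomorphic on the dense open set $\Omega=\bc\setminus\partial L$. Put $d(z)=\dist(z,\partial L)$, and fix an open disc $U\supseteq L$ and $\delta>0$. Let $\mathcal E$ consist of the holomorphic functions $g$ on $\Omega$ with $g(\infty)=0$ and
$$\|g\|^2:=|g'(\infty)|^2+\delta\int_{U\cap\Omega}|g|^2d^2\,dm<\infty.$$
By the mean value property and the maximum principle, norm convergence implies locally uniform convergence on $\Omega\cup\{\infty\}$. So $\mathcal E$ is a Hilbert space.

The formula $(sg)(z)=zg(z)-g'(\infty)$ defines a bounded operator on $\mathcal E$. For $\lambda\in\Omega$ the operator $s-\lambda$ is invertible, with
$$(s-\lambda)^{-1}g=g_\lambda,\qquad g_\lambda(z)=\frac{g(z)-g(\lambda)}{z-\lambda},\qquad g_\lambda'(\infty)=-g(\lambda).$$
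Thus $\sigma(s^*)\subseteq K$. We have $|w_\lambda(z)|\leq4/d(z)$: this is clear if $|z-\lambda|\geq d(z)/2$, and otherwise follows from Cauchy's estimate for $w'$. Hence
$$\|w\|\geq\gamma(K),\qquad\|w_\lambda\|\leq M:=(1+16\delta\,m(U))^{1/2}\quad(\lambda\in\Omega).$$
Since $w=(s-\lambda)w_\lambda$, it follows that $|\inner{g}{w}|\leq M\|(s-\lambda)^*g\|$ for all $g\in\mathcal E$ and $\lambda\in\Omega$. By density this holds for all $\lambda\in\bc$.

Let $n$ be a normal operator with spectrum $K$, and let $e$ be a unit vector in its space. Put
$$a=s^*\oplus n,\qquad b(g\oplus\eta)=0\oplus M^{-1}\inner{g}{w}e.$$
Then $\sigma(a)=K$, and (\ref{symbol}) holds with $f=0$. All elements of $R(a)$ are block diagonal, so $\dist(b,R(a))\geq\|b\|\geq\gamma(K)/M$. Finally let $\delta\to0$.
\end{proof}

\begin{co}\label{null}
For a nonempty compact set $K$ the following are equivalent.

(i) $\gamma(K)=0$.

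(ii) Whenever $\sigma(a)=K$ and (\ref{var}) holds, $b$ is a norm limit of polynomials in $a$.

(iii) Whenever $\sigma(a)=K$ and (\ref{var}) holds, $b$ commutes with $a$.
\end{co}

\begin{proof}
Theorem \ref{cap} and Runge's theorem show that (i) implies (ii), and (ii) clearly implies (iii). Suppose that $\gamma(K)>0$ and that the operators constructed above commute. Then $sw=\nu w$ for some $\nu\in\partial L$. But then $\|w_\lambda\|=\|w\|/|\lambda-\nu|$ is unbounded on $\Omega$, a contradiction.
\end{proof}

\section{From commutators to variances}

Testing (\ref{com}) on rank one projections gives only a comparison of $\max\{D_\xi(b),D_\xi(b^*)\}$ with $\max\{D_\xi(a),D_\xi(a^*)\}$ \cite[4.1]{M}. A trace computation will allow us to separate the two variances.

\begin{lemma}\label{eigen}
If (\ref{com}) holds, then $b^*$ acts as a scalar on $\ker(a-\lambda)^*$ for each $\lambda\in\bc$.
\end{lemma}

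\begin{proof}
We may take $\lambda=0$. Let $a^*\eta=0$ and $\xi\perp\eta$, and put $s=\xi\otimes\eta^*$ and $y=[b,s]$. By (\ref{com}), $[a,x]\mapsto\tr(s[b,x])$ is a bounded functional on the commutators of $a$ with compact operators $x$. By the Hahn--Banach theorem it is represented by a trace class operator $t$, and this means that $[a,t]=y$.

Taking $x=a$ in (\ref{com}) gives $ab=ba$. Since $sa=0$, we have $ya=0$. Moreover,
$$\tr\big(y(at+ta)\big)=\tr\big((at)^2\big)-\tr\big((ta)^2\big)=0.$$
Hence $\tr y^2=\tr\big(y(at-ta)\big)=2\tr(yat)=0$. On the other hand, $s^2=0$ gives $\tr y^2=2\inner{b\xi}{\eta}^2$. So $b^*\eta$ is orthogonal to every $\xi\perp\eta$. Thus every nonzero vector in $\ker a^*$ is an eigenvector of $b^*$, and the lemma follows.
\end{proof}

\begin{theorem}\label{link}
If $a,b\in\bh$ satisfy (\ref{com}), then for all states $\omega$
$$D_\omega(b)\leq9\kappa^2D_\omega(a)\quad\text{and}\quad D_\omega(b^*)\leq9\kappa^2D_\omega(a^*).$$
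\end{theorem}

\begin{proof}
Fix $\lambda\in\bc$, and put $c=a-\lambda$ and $r=\inf_{\|\xi\|=1}\|c\xi\|$. Choose unit vectors with $\|c\xi_k\|\to r$ and $\inner{b\xi_k}{\xi_k}\to\mu$. For $x=\xi_k\otimes\eta^*$ we have
$$[b,x]^*\xi_k=\inner{b^*\xi_k}{\xi_k}\eta-b^*\eta,\qquad\|[a,x]\|\leq\|c^*\eta\|+\|c\xi_k\|\|\eta\|.$$
Hence
\begin{equation}\label{rough}
\|(b-\mu)^*\eta\|\leq\kappa(\|c^*\eta\|+r\|\eta\|)\quad(\eta\in\h).
\end{equation}
If $\ker c^*=0$, put $\nu=\mu$. Otherwise let $\overline\nu$ be the scalar from Lemma \ref{eigen}; then $|\nu-\mu|\leq\kappa r$ by (\ref{rough}).

For $\eta\perp\ker c^*$ we have $r\|\eta\|\leq\|c^*\eta\|$. (If $r>0$, write $\eta=c\zeta$ with $\|\zeta\|\leq\|\eta\|/r$.) So for these $\eta$,
$$\|(b-\nu)^*\eta\|\leq3\kappa\|c^*\eta\|.$$
Both $(b-\nu)^*$ and $c^*$ vanish on $\ker c^*$, so this holds for all $\eta$. As $\lambda$ was arbitrary, (\ref{steiner}) gives the second inequality of the theorem. The first follows because (\ref{com}) also holds for the pair $a^*,b^*$.
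\end{proof}

We do not claim that the constant $9$ is optimal.

\begin{co}
If (\ref{com}) holds, then $\dist(b,R(a))\leq3\kappa\gamma(\sigma(a))$. In particular, if $\gamma(\sigma(a))=0$, then $d_b(\bh)$ lies in the norm closure of $d_a(\bh)$.
\end{co}

\begin{proof}
Apply Theorem \ref{cap} and Corollary \ref{null} to $a$ and $b/(3\kappa)$, and note that $d_{p(a)}(\bh)\subseteq d_a(\bh)$ for every polynomial $p$.
\end{proof}

\section{Schur functions of subnormal operators}

\subsection{A factorization in $R(K)$}

For a function $f$ on a compact set $K$ we write $\Delta f(z,w)=(f(z)-f(w))/(z-w)$ when $z\ne w$.

\begin{de}
Let $\|f\|_K$ be the least $\kappa\in[0,\infty]$ such that
\begin{equation}\label{schur}
\big\|[\Delta f(\lambda_i,\lambda_j)y_{ij}]\big\|\leq\kappa\|y\|
\end{equation}
for all distinct $\lambda_1,\dots,\lambda_k\in K$ and all $k\times k$ matrices $y$ with zero diagonal. (The matrix on the left has zero diagonal too.) We call $f$ a \emph{Schur function} if $\|f\|_K<\infty$.
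\end{de}

Equivalently, $\|f\|_K$ is the best constant in (\ref{com}) for $a={\rm diag}(\lambda_i)$ and $b=f(a)$. Deleting the diagonal of a matrix at most doubles its norm, so these are the Schur functions of \cite{M}. In \cite{AP} they are called commutator Lipschitz. They are Lipschitz with constant at most $\|f\|_K$.

For the disc the next proposition is known; see \cite[3.9.1, 3.9.2]{AP} and also \cite{AP2}. We use the same device of a minimal factorization. The differentiability obtained along the way goes back to \cite{JW}.

\begin{pr}\label{fact}
If $\kappa=\|f\|_K<\infty$, then $f\in R(K)$ and there are sequences $u_i,v_i\in R(K)$ such that, for all $z,w\in K$,
$$\sum_i|u_i(z)|^2\leq\kappa,\quad\sum_i|v_i(w)|^2\leq\kappa,\quad f(z)-f(w)=(z-w)\sum_iu_i(z)v_i(w).$$
\end{pr}

\begin{proof}
\emph{Step 1: a factorization by vectors.} The map in (\ref{schur}) is a bimodule map over the diagonal matrices. This algebra has a cyclic vector, so the completely bounded norm of the map is at most $\kappa$ \cite[2.1]{S}. By Wittstock's theorem \cite[3.6.2]{BLM} it extends to a bimodule map on all matrices, that is, to a Schur multiplier, of norm at most $\kappa$. The symbol of such a multiplier has the form $\inner{u(\lambda_i)}{v(\lambda_j)}$ with vectors of norm at most $\sqrt\kappa$ \cite[Chapter 8]{Pa}.

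Let $Z$ be a countable dense subset of $K$. Exhausting $Z$ by finite sets and taking a limit of Gram matrices, we obtain $u,v:Z\to\ell^2$, bounded by $\sqrt\kappa$, with $\inner{u(z)}{v(w)}=\Delta f(z,w)$ for $z\neq w$.

At isolated points of $K$ put $\tilde u=u$ and $\tilde v=v$. For any other $z\in K$ choose $z_k\to z$ in $Z\setminus\{z\}$ such that $u(z_k)$ and $v(z_k)$ converge weakly, and call the limits $\tilde u(z)$ and $\tilde v(z)$. By the continuity of $f$ we have $\inner{u(z)}{\tilde v(w)}=\Delta f(z,w)$ for $z\in Z$ and $w\in K\setminus\{z\}$. Hence
$$g(z,w):=\inner{\tilde u(z)}{\tilde v(w)}$$
equals $\Delta f(z,w)$ for all distinct $z,w\in K$. In particular $g$ is symmetric.

We claim that $g(z,\cdot)$ is continuous at $z$, and hence on $K$. Let $w_l\to z$ with $w_l\ne z$, and pass to a subsequence so that $\tilde v(w_l)\to v_*$ weakly. Then
$$\inner{u(z_k)}{v_*}=\Delta f(z_k,z)=\inner{u(z_k)}{\tilde v(z)}.$$
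Letting $k\to\infty$ gives $\lim_lg(z,w_l)=\inner{\tilde u(z)}{v_*}=g(z,z)$, which proves the claim. Thus $f$ has a complex derivative along $K$ at each nonisolated point.

\emph{Step 2: $f\in R(K)$.} Extend $f$ to a compactly supported Lipschitz function $F$ on $\bc$. Almost every point of $K$ is a density point of $K$ at which $F$ is real differentiable, and $\overline\partial F=0$ at such points by Step 1. So the Cauchy--Green formula reads
$$f(z)=\frac1\pi\int_{\bc\setminus K}\frac{\overline\partial F(\zeta)}{z-\zeta}\,dm(\zeta).$$
The corresponding integrals over compact subsets of $\bc\setminus K$ belong to $R(K)$. They approximate $f$ uniformly, because $\overline\partial F$ is bounded with compact support and $\int_A|z-\zeta|^{-1}dm(\zeta)\leq2\sqrt{\pi m(A)}$ for every measurable $A$.

\emph{Step 3: $g(\cdot,w)\in R(K)$ for each $w\in K$.} For an interior point $w$ this follows from Step 2 and the maximum principle. For $w\in\partial K$ choose $\lambda_k\to w$ outside $K$, and let $w_k$ be a point of $K$ nearest to $\lambda_k$. Put $c=g(w,w)$ and
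$$h_k(z)=\frac{f(z)-f(w_k)-c(z-w_k)}{z-\lambda_k}=\big(g(z,w_k)-c\big)\frac{z-w_k}{z-\lambda_k}.$$
Then $h_k\in R(K)$, and the last fraction is bounded by $2$ on $K$. Hence $h_k\to g(\cdot,w)-c$ boundedly at every point of $K$. At $z=w$ this uses the continuity of $g(w,\cdot)$. The limit is continuous, so the convergence is weak convergence in $C(K)$. Since $R(K)$ is weakly closed, $g(\cdot,w)\in R(K)$.

\emph{Step 4: a minimal factorization.} Project the vectors $\tilde u(z)$ onto the closed span of the $\tilde v(w)$. Then project the $\tilde v(w)$ onto the closed span of the new $\tilde u(z)$. The function $g$ is unchanged, and the two families now have the same closed span. Let $(e_i)$ be an orthonormal basis of it, and put
$$u_i(z)=\inner{\tilde u(z)}{e_i},\qquad v_i(w)=\inner{e_i}{\tilde v(w)}.$$
Each $e_i$ is a norm limit of linear combinations of either family. So $u_i$ and $v_i$ are uniform limits of linear combinations of the functions $g(\cdot,w)=g(w,\cdot)$, and lie in $R(K)$ by Step 3.
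\end{proof}

\subsection{Operators with arbitrary spectrum}

Let $a$ be subnormal with minimal normal extension $n$, and let $K=\sigma(a)$. Then $\sigma(n)\subseteq K$, and $g(a)=g(n)|\h$ defines a completely contractive homomorphism from $R(K)$ into $\bh$. By Proposition \ref{fact}, $f(a)$ is therefore defined for every Schur function $f$ on $K$.

\begin{theorem}\label{sub}
Let $a\in\bh$ be subnormal, $K=\sigma(a)$, $b\in\bh$ and $\kappa>0$. The following are equivalent.

(i) $\|[b,x]\|\leq\kappa\|[a,x]\|$ for all $x\in\bh$.

(ii) $b=f(a)$ for a function $f$ with $\|f\|_K\leq\kappa$.

(iii) There is a weak* continuous $(a)'$-bimodule map $T$ on $\bh$ with $\|T\|_{\rm cb}\leq\kappa$ and $d_b=Td_a=d_aT$.

If these conditions hold, then $b$ is subnormal and $d_b(\bh)\subseteq d_a(\bh)$.
\end{theorem}

\begin{proof}
Clearly (iii) implies (i), and the last sentence follows from (ii) and (iii).

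Assume (ii), and take $u_i,v_i$ from Proposition \ref{fact}. By complete contractivity, $\sum_iu_i(a)u_i(a)^*\leq\kappa$ and $\sum_iv_i(a)^*v_i(a)\leq\kappa$. Hence
$$T(y)=\sum_iu_i(a)\,y\,v_i(a)$$
defines a weak* continuous $(a)'$-bimodule map with $\|T\|_{\rm cb}\leq\kappa$. In particular $T$ commutes with $d_a$. Let $E$ be the spectral measure of $n$. For $\zeta,\theta,\xi,\eta\in\h$ put $x=\zeta\otimes\theta^*$, $\mu=\inner{E(\cdot)\zeta}{\eta}$ and $\nu=\inner{E(\cdot)\xi}{\theta}$. By dominated convergence,
\begin{align*}
\inner{T([a,x])\xi}{\eta}&=\sum_i\iint(z-w)u_i(z)v_i(w)\,d\mu(z)\,d\nu(w)\\
&=\iint(f(z)-f(w))\,d\mu(z)\,d\nu(w)=\inner{[b,x]\xi}{\eta}.
\end{align*}
Weak* continuity now gives $Td_a=d_b$, which proves (iii).

Assume (i). Theorems \ref{link} and \ref{main}, applied to the adjoints, provide a Lipschitz function $f$ on $\bc$ with
\begin{equation}\label{adj}
\|(b-f(\lambda))^*\eta\|\leq3\kappa\|(a-\lambda)^*\eta\|\quad(\lambda\in\bc,\ \eta\in\h).
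\end{equation}
We first show that $\|f\|_K\leq\kappa$. The passage from $\sigma_{\rm ap}(a)$ to $K$ follows the method of \cite[7.1]{M}; compare also \cite{Al}.

Let $\lambda_1,\dots,\lambda_k\in\sigma_{\rm ap}(a)$ be distinct, and choose unit vectors with $(a-\lambda_i)\xi_{i,l}\to0$ as $l\to\infty$. Since $a$ is hyponormal, $(a-\lambda_i)^*\xi_{i,l}\to0$. It follows that $\inner{\xi_{i,l}}{\xi_{j,l}}\to0$ for $i\neq j$. By (\ref{adj}), $(b-f(\lambda_i))^*\xi_{i,l}\to0$. Also $D_{\xi_{i,l}}(b)\to0$ by Theorem \ref{link}, so $(b-f(\lambda_i))\xi_{i,l}\to0$. Now apply (i) to
$$x=\sum_{i\neq j}\frac{y_{ij}}{\lambda_i-\lambda_j}\,\xi_{i,l}\otimes\xi_{j,l}^*$$
and let $l\to\infty$. This gives (\ref{schur}) for points of $\sigma_{\rm ap}(a)$.

The set $G=K\setminus\sigma_{\rm ap}(a)$ is open, and $\partial G\subseteq\sigma_{\rm ap}(a)$. For $\lambda_0\in G$ choose a left inverse $v$ of $a-\lambda_0$ and a unit vector $\eta_0\in\ker(a-\lambda_0)^*$. For $\lambda$ near $\lambda_0$ the vector $\eta_\lambda=(1-\overline{(\lambda-\lambda_0)}\,v^*)^{-1}\eta_0$ lies in $\ker(a-\lambda)^*$. By (\ref{adj}),
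$$f(\lambda)=\inner{b\eta_0}{\eta_\lambda}/\inner{\eta_0}{\eta_\lambda},$$
so $f$ is holomorphic on $G$.

Regard the matrix on the left of (\ref{schur}) as a function of one $\lambda_i$, and let $F$ be the set of the other points. This function is bounded and continuous on $K\setminus F$ and holomorphic on $G\setminus F$. The maximum principle for bounded holomorphic functions allows finitely many exceptional boundary points \cite[3.6.9]{Ra}. So the norm of our function on $G\setminus F$ is at most its supremum on $\sigma_{\rm ap}(a)\setminus F$. Induction on the number of points lying in $G$ now gives $\|f\|_K\leq\kappa$.

It remains to show that $c=b-f(a)$ vanishes. For $\lambda\in K$, Proposition \ref{fact} gives $f-f(\lambda)=(z-\lambda)g$ with $g=\sum_iv_i(\lambda)u_i\in R(K)$. Hence $\ran(f(a)-f(\lambda))\subseteq\ran(a-\lambda)$. By (\ref{adj}) and Douglas' theorem the same inclusion holds for $b-f(\lambda)$. Therefore
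$$\ran c\subseteq\ran(a-\lambda)\subseteq\ran(n-\lambda).$$
For $\lambda\notin K$ this is trivially true. Putnam's theorem yields $c=0$.
\end{proof}

\section{Three counterexamples}

\subsection{The norm inequality without the range inclusion}

\begin{theorem}\label{ex1}
There are compact operators $a,b$ such that $\|[b^{(n)},x]\|\leq2\|[a^{(n)},x]\|$ for all $n$ and all $x\in{\rm B}(\h^n)$, but $d_b(\bh)\not\subseteq d_a(\bh)$.
\end{theorem}

\begin{proof}
Let $e_0,\dots,e_N$ be the standard basis of $\bc^{N+1}$, and put $p_j=e_j\otimes(e_0+e_j)^*$ for $1\leq j\leq N$. Then
$$p_ip_j=\delta_{ij}p_j,\qquad\Big\|\sum_jp_jp_j^*\Big\|=2,\qquad\Big\|\sum_jp_j^*p_j\Big\|=N+1.$$
Choose a polynomial $g$ with $g(0)=g'(0)=0$ and with $g(j)=0$, $g'(j)=1$ for $1\leq j\leq N$. Put $c=\sum_jjp_j$ and
$$A_\varepsilon=\begin{bmatrix}c&\varepsilon\,e_0\otimes e_0^*\\0&c^*\end{bmatrix},\qquad B_\varepsilon=g(A_\varepsilon).$$
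Let $T_\varepsilon$ be the polynomial $\Delta g$ evaluated at the left and right multiplications by $A_\varepsilon$. Then $d_{B_\varepsilon}=T_\varepsilon d_{A_\varepsilon}$, and $T_\varepsilon\to T_0$ as $\varepsilon\to0$, where
$$T_0(y)=\sum_j(p_j\oplus p_j^*)\,y\,(p_j\oplus p_j^*).$$

If $y=[A_\varepsilon,x]$, then $y_{21}=c^*x_{21}-x_{21}c$, so $p_j^*y_{21}p_j=0$. Thus the lower left corner of $T_0(y)$ vanishes. The two diagonal corners have norm at most $\sqrt{2N+2}\,\|y\|$, and the upper right corner has norm at most $2\|y\|$. The same estimates hold for all multiples. Hence, once $\|T_\varepsilon-T_0\|_{\rm cb}\leq1$,
$$\|[B_\varepsilon^{(n)},x]\|\leq5\sqrt N\,\|[A_\varepsilon^{(n)},x]\|\quad\text{for all $n$ and $x$}.$$
On the other hand, for $t=1\oplus0$ the only nonzero corner of $[A_\varepsilon,t]$ is $-\varepsilon\,e_0\otimes e_0^*$. The map $T_0$ sends this corner to $-\varepsilon\sum_{j=1}^Ne_j\otimes e_j^*$. So $\|[B_\varepsilon,t]\|_1\geq\frac N2\|[A_\varepsilon,t]\|_1>0$ for small $\varepsilon>0$.

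Fix such an $\varepsilon$ for each $N$. Put $a_N=\delta A_\varepsilon$ and $b_N=\delta B_\varepsilon/(5\sqrt N)$, with $\delta>0$ so small that both norms are at most $8^{-N-1}$. Define the compact operators
$$a=\bigoplus_{N\geq1}(4^{-N}+a_N),\qquad b=\bigoplus_{N\geq1}b_N.$$
The ratio $\|[b,t]\|_1/\|[a,t]\|_1$ takes values at least $\sqrt N/10$ for every $N$, so (\ref{ran}) fails.

Let $y=[a,x]$, and let $q_N$ be the projection onto the $N$th summand. The block diagonal part of $[b,x]$ has norm at most $\|y\|$. The remaining part is
$$\sum_N(b_Nq_Nxq_N^\perp-q_N^\perp xq_Nb_N).$$
For $z=q_Nxq_N^\perp$ we have $q_Nyq_N^\perp=a_Nz-z(a-4^{-N})$. On the range of $q_N^\perp$ the operator $a-4^{-N}$ has an inverse of norm at most $2\cdot4^N$. Hence $\|z\|\leq3\cdot4^N\|y\|$, and likewise for $q_N^\perp xq_N$. The remaining part therefore has norm at most $\sum_N6\cdot4^N8^{-N-1}\|y\|\leq\|y\|$. The same argument applies to $a^{(n)}$ and $b^{(n)}$.
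\end{proof}

\subsection{The range inclusion without the norm inequality}

That (\ref{ran}) need not imply $b\in(a)''$ was shown by Ho (see \cite[Section 1]{M}). We show that this happens among subnormal operators, so that (\ref{ran}) cannot be added to the equivalent conditions of Theorem \ref{sub}.

\begin{pr}
There are a subnormal operator $a$ and an operator $b\notin(a)''$ which satisfy (\ref{ran}).
\end{pr}

\begin{proof}
For a positive sequence $p=(p_i)_{i\geq0}$ let $s_pe_i=(p_{i+1}/p_i)e_{i+1}$. We use the constant sequence $1$ and $q_i=(i+1)^{-3}$. The shifts $s_1$ and $s_q$ are subnormal, since $q_i^2=\frac1{120}\int_0^1r^i|\log r|^5dr$ is a moment sequence. Put
$$a=s_1\oplus s_q,\qquad b=\begin{bmatrix}0&0\\c&0\end{bmatrix},\qquad c={\rm diag}(q_i).$$
The projection $1\oplus0$ commutes with $a$ but not with $b$.

For a trace class $t$, the corners of $[b,t]$ are built from $ct_{11}$, $ct_{12}$, $t_{12}c$ and $t_{22}c$. Since $\sum_i(i+1)q_i<\infty$, the trace norm criterion for (\ref{ran}) follows from this claim: \emph{if $(p,p')$ is one of $(1,1)$, $(1,q)$, $(q,q)$, if $t$ is of trace class and if $y=s_pt-ts_{p'}$ has $\|y\|_1\leq1$, then the $i$th row of $t$ has norm $O(i+1)$ when $p=1$, and the $j$th column has norm $O(j+1)$ when $p'=q$, with absolute constants.}

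Telescoping along a diagonal in the two directions gives
\begin{align}
t_{ij}&=\sum_{k\geq0}\frac{p_ip'_{j+k}}{p'_jp_{i+k+1}}\,y_{i+k+1,j+k},\label{back}\\
t_{ij}&=-\sum_{k=0}^i\frac{p_ip'_{j-k-1}}{p'_jp_{i-k}}\,y_{i-k,j-k-1}\quad(j>i).\label{forw}
\end{align}
Every diagonal of $y$ has $\ell^1$-norm at most $1$, and every row and column has $\ell^2$-norm at most $1$.

If $p=1$, then (\ref{back}) gives $|t_{ij}|\leq1$. For $j>2i$ the coefficients in (\ref{forw}) are at most $8$. So the $i$th row has norm at most $10(i+1)$.

Now let $p'=q$. For $i<j$ we have $|t_{ij}|\leq8$, by (\ref{back}) if $p=1$ and by (\ref{forw}) if $p=q$. For $i\geq j$ the coefficients in (\ref{back}) are at most
$$\Big(\frac{(j+1)(i+k+2)}{(i+1)(j+k+1)}\Big)^3\leq4\Big(\frac{j+1}{j+k+1}\Big)^3+4\Big(\frac{j+1}{i+1}\Big)^3.$$
So this part of the $j$th column has norm at most $8\sum_{k\geq0}\big(\frac{j+1}{j+k+1}\big)^3=O(j+1)$.
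\end{proof}

\subsection{Hyponormal operators}

\begin{pr}
There is no constant $C$ such that
$$\|[f(a),x]\|\leq C\|f\|_{\sigma(a)}\|[a,x]\|$$
for all hyponormal $a$, all $f$ holomorphic near $\sigma(a)$ and all $x$.
\end{pr}

\begin{proof}
Suppose that $C$ exists. Let $z_j$ run through the $N^2$ Gaussian integers with both coordinates in $\{1,\dots,N\}$. Let $K$ be the union of the closed discs $K_j$ of radius $1/8$ about these points. By the theorem of Carey and Pincus on operators with a prescribed principal function (\cite{CP}; see also \cite{MP}), there is an irreducible hyponormal operator $a$ with
$$\sigma(a)=K,\qquad a^*a-aa^*=\xi\otimes\xi^*,\qquad\|\xi\|^2=m(K)/\pi=N^2/64.$$
Let $P_j$ be its Riesz idempotents. For any signs $\epsilon_j=\pm1$ put $f(z)=\epsilon_j(z-z_j)$ near $K_j$.

Take a smooth function $\psi$ with $\psi(z)=0$ for $|z|\leq1/4$ and $\psi(z)=1/z$ for $|z|\geq1/2$. A dyadic decomposition shows that $\psi$ is the Fourier transform of an integrable function, so $\psi(z-w)$ is a Schur multiplier (compare \cite{BDM}). On $K$ we have
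$$\Delta f(z,w)=(f(z)-f(w))\psi(z-w)+\sum_j\epsilon_j\chi_{K_j}(z)\chi_{K_j}(w).$$
Hence $\|f\|_K$ is bounded by an absolute constant. So $b=f(a)$ satisfies (\ref{com}) with $\kappa$ independent of $N$ and of the signs.

The weak* continuous map
$$T(y)=\frac1{2\pi i}\oint f(\zeta)(\zeta-a)^{-1}y(\zeta-a)^{-1}d\zeta$$
satisfies $Td_a=d_b$. So it has norm at most $\kappa$ on the space $Y$ of commutators of $a$ with compact operators. By Goldstine's theorem the same bound holds on the weak* closure of $Y$.

This closure contains $1$. Indeed, the irreducible hyponormal operator $a$ has no eigenvalues. So any trace class operator commuting with $a$ is quasinilpotent, and has trace zero by Lidskii's theorem. Therefore $\|\sum_j\epsilon_jP_j\|=\|T(1)\|\leq\kappa$. Since $(\sum_j\epsilon_jP_j)^2=1$, averaging over the signs gives
\begin{equation}\label{unc}
\kappa^{-2}\|\eta\|^2\leq\sum_j\|P_j^*\eta\|^2\leq\kappa^2\|\eta\|^2\quad(\eta\in\h).
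\end{equation}

Put $\lambda_k=z_k+1/2$ and $\eta_k=((a-\lambda_k)^*)^{-1}\xi$. From $\xi\otimes\xi^*\leq|a-\lambda_k|^2$ we get $\|\eta_k\|\leq1$. Hyponormality gives $\|(\zeta-a)^{-1}\|=1/\dist(\zeta,K)$. Integration over the circle $|\zeta-z_j|=1/4$ then shows that $\|(a-\lambda_k)P_j\|\leq2(1+|z_j-z_k|)$. Since $P_j^*\xi=((a-\lambda_k)P_j)^*P_j^*\eta_k$, the upper estimate in (\ref{unc}) yields
$$\sum_j\frac{\|P_j^*\xi\|^2}{(1+|z_j-z_k|)^2}\leq4\kappa^2.$$
For every $j$ we have $\sum_k(1+|z_j-z_k|)^{-2}\geq c\log N$, with an absolute $c>0$. Summing over $k$ and using the lower estimate in (\ref{unc}), we obtain $c\log N\leq256\kappa^4$. This is false for large $N$.
\end{proof}

\end{document}
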